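\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Complete expansions for Gaussian extremes]{Complete asymptotic expansions for extremes of non-smooth Gaussian fields and $\gamma$-reflected processes}
\author{Claude}
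\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Let $X$ be a centered stationary Gaussian process with covariance $r(t)=1-|t|^\alpha+o(|t|^\alpha)$, where $\alpha\in(0,2)$. Pickands' theorem gives the leading term of
$$\pk{\sup_{t\in[0,T]}X(t)>u},\quad u\to\infty.$$
We prove that this probability has an asymptotic expansion to all orders whenever $r$ is, near the origin, a smooth function of finitely many powers of $|t|$. The expansion holds in every dimension and is a counterpart, for non-differentiable fields, of the Euler characteristic formula. We also derive complete expansions for fields whose variance has a non-degenerate maximum and for the ruin probability of $\gamma$-reflected fractional Brownian motion. Identifying the first corrections, we find the exact speed of convergence in the theorems of Pickands and of H\"usler and Piterbarg. The main tool is that the law of the supremum is an infinitely differentiable function of the covariance, even along families of mutually singular Gaussian measures.

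\section{Introduction}
The theory of extremes of non-smooth Gaussian processes starts with Pickands' theorem \cite{Pic,Pit96}. If $X$ is centered and stationary with covariance $r(t)=1-|t|^\alpha+o(|t|^\alpha)$, and $r(t)<1$ for $t\ne0$, then
\begin{equation}\label{pick}
\pk{\sup_{t\in[0,T]}X(t)>u}\sim T\,\cH_\alpha\, u^{2/\alpha-1}\phi(u),\quad u\to\infty,
\end{equation}
where $\phi$ is the $N(0,1)$ density and $\cH_\alpha\in(0,\infty)$ is the Pickands constant. The double sum method behind \eqref{pick} has been applied to many models of queueing and risk theory. An important one is the $\gamma$-reflected process
$$W_\gamma(t)=X(t)-ct-\gamma\inf_{0\le s\le t}(X(s)-cs),\qquad c>0,\ \gamma\in[0,1),$$
for which $\psi_\gamma(u)=\pk{\sup_{t\ge0}W_\gamma(t)>u}$ is the ruin probability under the tax rate $\gamma$. When $X=B_H$ is a fractional Brownian motion (fBm), the asymptotics of $\psi_0$ is due to H\"usler and Piterbarg \cite{HP99}, and that of $\psi_\gamma$ to Hashorva, Ji and Piterbarg \cite{HJP}. D\c{e}bicki, Hashorva and Liu \cite{DHL} treated general inputs with stationary increments.

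All these results, like more recent ones such as \cite{ISN,Nov}, concern the leading term. The double sum method first lets $u\to\infty$ on a block of fixed rescaled length and then lets the length grow, and so it does not tell how accurate the approximation is. Much more is known for smooth fields. For a sufficiently regular isotropic field with unit variance and unit second spectral moment on a box $[0,T]\subset\R^d$,
\begin{equation}\label{euler}
\pk{\sup_{t\in[0,T]}X(t)>u}=\sum_{k=0}^d(2\pi)^{-k/2}V_k(T)\Psi_k(u)+O\bigl(e^{-(1+\eta)u^2/2}\bigr)
\end{equation}
for some $\eta>0$, see \cite{Pit96,TTA,AT,AW}. Here $V_k(T)$ are the intrinsic volumes of the box, $\Psi$ is the $N(0,1)$ survival function and $\Psi_k=(-d/du)^k\Psi$. The proofs count critical points or crossings, which is impossible for $\alpha<2$. In that range further terms are known for processes built from Brownian motion, where $\alpha=1$, see e.g.\ \cite{Sle,DeL}. We are not aware of a second term in \eqref{pick} for any $\alpha\in(0,1)\cup(1,2)$.

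In this paper we obtain all the terms, for every $\alpha\in(0,2)$. Theorem \ref{T1} states that
$$\pk{\sup_{t\in[0,T]}X(t)>u}\simeq\sum_{k=0}^dV_k(T)\sum_{\nu}c_{k,\nu}\Psi_{2k/\alpha-\nu}(u),$$
where $\Psi_\nu$ is a fractional derivative of $\Psi$ and $\nu$ runs through an explicit discrete set. If $r(t)=1-|t|^\alpha$ near the origin, only the terms with $\nu=0$ remain and the error is as small as in \eqref{euler}. Theorem \ref{T2} deals with non-constant variance, and Theorems \ref{T3} and \ref{T4} with ruin probabilities. It follows in particular that the relative error of the H\"usler--Piterbarg approximation is of exact order
$$u^{-2(1-H)}\quad\text{if }H<1/2,\qquad\qquad u^{-2(1-H)^2/H}\quad\text{if }H>1/2.$$
For $H=0.9$ this is $u^{-1/45}$.

There are two difficulties. The first is that near a high point the field is a small perturbation of fBm, and we must differentiate the law of the supremum with respect to this perturbation arbitrarily often. In general there is no likelihood ratio to differentiate. For instance, on an interval the laws of $B_H$ and $B_H+aB_{H'}$, with independent summands and $a\neq0$, are singular if $0<H'-H\le1/4$, see \cite{vZ}. Earlier regularity results include the continuity of Pickands constants \cite{DHM} and first derivatives in $H$ at $H=1/2$ \cite{BDR}. We show that the supremum is determined up to an error $e^{-\eta n}$ by polynomially many in $n$ adaptively chosen values of the field. For these values a likelihood ratio exists, and smoothness follows as in Bernstein's inverse theorem of approximation theory (Proposition \ref{smooth}). Adaptive bisection of this kind was analysed for Brownian motion in \cite{CHH,GVM} and used to simulate fBm in \cite{WW}.

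The second difficulty is to interchange the two limits of the double sum method to all orders. We use blocks whose rescaled length is a power of $\log u$, and compare the resulting Taylor polynomials on overlapping ranges of $u$ (Lemma \ref{glue}). This comparison is modelled on Campanato's characterisation of H\"older spaces \cite{Cam}. The coefficients are then identified through the Laplace transform of the supremum, whose relation to the tail was studied in \cite{Lif}.

The paper is organized as follows. Section 2 contains the main results, and Section 3 applies them to the speed of convergence. The theorems are proved in Section 4. The proofs of Proposition \ref{smooth} and of two technical lemmas are given in the Appendix.

\section{Main Results}
Throughout, $\alpha=2H\in(0,2)$, all Gaussian fields have continuous sample paths, and $B_H$ is the centered Gaussian field on $\R^d$ with $B_H(0)=0$ and $\Var(B_H(s)-B_H(t))=|s-t|^\alpha$. For $T\in(0,\infty)^d$ we write $[0,T]=\prod_i[0,T_i]$, and $V_k(T)$ is the $k$th elementary symmetric polynomial of $T_1,\dots,T_d$, with $V_0=1$. Set $\one=(1,\dots,1)$.

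If $Z$ is a centered Gaussian field on $[0,T]$ with variogram $\omega$, that is $\Var(Z(s)-Z(t))=\omega(s-t)$, put
$$\cH_\omega(T)=\E\sup_{t\in[0,T]}e^{\sqrt2Z(t)-\Var Z(t)}.$$
This depends on $Z$ only through $\omega$. The Pickands constant in dimension $d$ and its derivative in the direction $|t|^\beta$, $\beta>\alpha$, are
\begin{equation}\label{const}
\cH_\alpha=\lim_{R\to\infty}R^{-d}\,\cH_{|t|^\alpha}(R\one),\qquad
\cH'_{\alpha,\beta}=\lim_{R\to\infty}R^{-d}\,\frac{\partial}{\partial a}\cH_{|t|^\alpha+a|t|^\beta}(R\one)\Big|_{a=0}.
\end{equation}
It is classical that $\cH_\alpha\in(0,\infty)$, see \cite{Pit96}. The existence of $\cH'_{\alpha,\beta}$ is part of Theorem \ref{T1}. For $\nu,u\in\R$ let
$$\Psi_\nu(u)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\lambda^{\nu-1}e^{\lambda^2/2-\lambda u}\,d\lambda .$$
For integers $\nu\ge0$ this agrees with the notation in \eqref{euler}. Moving the contour to $\operatorname{Re}\lambda=u>0$ gives, with $\mathcal N$ standard normal,
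\begin{equation}\label{herm}
\Psi_\nu(u)=\phi(u)\,\E(u+i\mathcal N)^{\nu-1}=u^{\nu-1}\phi(u)\Bigl(1-\frac{(\nu-1)(\nu-2)}{2u^2}+\cdots\Bigr),
\end{equation}
where the last factor is an asymptotic series in $u^{-2}$.

We denote by $\langle\nu_1,\dots,\nu_p\rangle$ the set of linear combinations of $\nu_1,\dots,\nu_p>0$ with non-negative integer coefficients. We write $P(u)\simeq\sum_\nu P_\nu(u)$ if, for every $N$ and all sufficiently large $N'$,
$$P(u)=\sum_{\nu\le N'}P_\nu(u)+O(u^{-N}\phi(u)),\quad u\to\infty.$$
Finally, we fix exponents $\alpha=\alpha_1<\alpha_2<\dots<\alpha_n$ and put $\nu_j=2\alpha_j/\alpha-2$ for $2\le j\le n$.

\subsection{Stationary fields}
Let $X(t)$, $t\in[0,T]\subset\R^d$, be a centered Gaussian field with covariance $r(s-t)$. We assume:

{\bf AI}: $r(0)=1$ and $r(t)<1$ for $t\ne0$.

{\bf AII}: Near the origin $r(t)=\cR(|t|^{\alpha_1},\dots,|t|^{\alpha_n})$, where $\cR$ is a $C^\infty$ function with $\partial_1\cR(0)=-1$.

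After a change of the time unit, these conditions hold for the covariances $e^{-|t|^\alpha}$ and $(1+|t|^\alpha)^{-p}$, for the Mat\'ern covariance with smoothness index $\alpha/2$, and for the normalised unit-lag increments of fBm or of a sum of independent fBm's.

\begin{theo}\label{T1}
If {\bf AI--AII} hold, then there are constants $c_{k,\nu}$, depending only on $d$ and on $r$ near the origin, such that
\begin{equation}\label{main}
\pk{\sup_{t\in[0,T]}X(t)>u}\simeq\sum_{k=0}^dV_k(T)\sum_{\nu\in\langle2,\nu_2,\dots,\nu_n\rangle}c_{k,\nu}\,\Psi_{2k/\alpha-\nu}(u).
\end{equation}
i) The constants $c_{k,0}$ depend only on $\alpha$ and $d$, and $c_{d,0}=\cH_\alpha$.\\
ii) For every $\beta>\alpha$ the constant $\cH'_{\alpha,\beta}$ exists and belongs to $(0,\infty)$. If $r(t)=1-|t|^\alpha+b|t|^\beta+o(|t|^\beta)$ with $b\ne0$, and $\nu_*=2\beta/\alpha-2$, then $c_{k,\nu}=0$ for $0<\nu<\nu_*$ and $c_{d,\nu_*}=-b\,\cH'_{\alpha,\beta}$.\\
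iii) If $r(t)=1-|t|^\alpha$ near the origin, then for some $\eta>0$
$$\pk{\sup_{t\in[0,T]}X(t)>u}=\sum_{k=0}^dc_{k,0}V_k(T)\Psi_{2k/\alpha}(u)+O\bigl(e^{-(1+\eta)u^2/2}\bigr).$$
\end{theo}

A formula for every $c_{k,\nu}$ is given in \eqref{coef} below.

\subsection{Fields with a unique point of maximal variance}
Now let $X$ be a centered Gaussian field on a compact set $\mathcal D\subset\R^d$ that contains the origin in its interior. We assume:

{\bf BI}: $\Var X(t)<1$ for $t\ne0$, and $\Var X(t)=1-t^\top\Xi t+o(|t|^2)$ as $t\to0$, with $\Xi$ positive definite.

{\bf BII}: Near the origin $\Cov(X(s),X(t))=\cR(s,t,|s-t|^{\alpha_1},\dots,|s-t|^{\alpha_n})$, where $\cR(s,t,y)$ is a $C^\infty$ function with $\partial_{y_1}\cR(0)=-1$.

\begin{theo}\label{T2}
If {\bf BI--BII} hold, then there are constants $a_\nu$, with $a_0=(2\pi)^{d/2}(\det\Xi)^{-1/2}\cH_\alpha$, such that
$$\pk{\sup_{t\in\mathcal D}X(t)>u}\simeq u^{2d/\alpha-d-1}\phi(u)\sum_{\nu\in\langle2,\,4/\alpha-2,\,\nu_2,\dots,\nu_n\rangle}a_\nu u^{-\nu}.$$
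\end{theo}

\subsection{The $\gamma$-reflected fractional Brownian motion}
Let $d=1$ and let $\psi_\gamma$ be the ruin probability for the input $X=B_H$. Put
$$m=m(u)=\inf_{t>0}\frac{u+ct}{t^H}=\frac{c^Hu^{1-H}}{H^H(1-H)^{1-H}},\qquad
\mathcal A(u)=2^{-\frac1{2H}}\cH_{2H}\sqrt{\frac{2\pi}{H(1-H)}}\;m^{1/H-2}\phi(m).$$
For $\gamma\in(0,1)$ let $\mathcal P_\gamma=\E\sup_{t\ge0}\exp(\sqrt2B_H(t)-t^{2H}/\gamma)$ be the Piterbarg constant, and set $\mathcal P_0=1$. The results of \cite{HP99,HJP}, see also \cite[Theorem 2.1]{DHL}, say that $\psi_\gamma(u)\sim\mathcal P_\gamma\mathcal A(u)$.

\begin{theo}\label{T3}
Let $H\in(0,1)$ and $\gamma\in[0,1)$. Let $\mathbb S$ be the set of numbers $j+k(1/H-1)$, where $j,k\ge0$ are integers and $j+k$ is even. There are constants $b_\nu=b_\nu(H,\gamma)$, with $b_0=1$, such that for every $N$
$$\psi_\gamma(u)=\mathcal P_\gamma\,\mathcal A(u)\Bigl(\sum_{\nu\in\mathbb S,\ \nu<N}b_\nu m^{-\nu}+O(m^{-N})\Bigr),\quad u\to\infty.$$
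If $\gamma=0$, only exponents with both $j$ and $k$ even occur.
\end{theo}

For $\gamma=0$ the terms with $k=0$ add up to a fractional version of the Rice formula,
$$I(u)=2^{-\frac1{2H}}\cH_{2H}\int_0^\infty\Psi_{1/H}\Bigl(\frac{u+ct}{t^H}\Bigr)\frac{dt}t .$$
For $H=1/2$ we have $I(u)=e^{-2cu}=\psi_0(u)$. In general the error is as follows.

\begin{theo}\label{T4}
For every $H\in(0,1)$, as $u\to\infty$,
$$\frac{\psi_0(u)}{I(u)}=1+\Bigl(H(1-2H)\frac{\cH'_{2H,2}}{\cH_{2H}}+o(1)\Bigr)\Bigl(\frac{m^2}2\Bigr)^{1-1/H}.$$
\end{theo}

\begin{remark}
We do not claim that the above series converge. Theorem \ref{T2} does not cover variances with a cusp at the maximum, and Theorem \ref{T3} is restricted to fBm input. For the general inputs of \cite{DHL} the perturbation may be rougher than the limiting fBm, and then Proposition \ref{smooth} does not apply.
\end{remark}

\section{Applications}
\subsection{Speed of convergence in Pickands' theorem}
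Let $d=1$ and write $\mathcal K_\alpha=c_{0,0}$. By \eqref{coef},
$$\mathcal K_\alpha=\lim_{R\to\infty}\bigl(2\cH_{|t|^\alpha}(R)-\cH_{|t|^\alpha}(2R)\bigr).$$
The difference is the mean of the smaller of the suprema of $e^{\sqrt2B_H(t)-t^\alpha}$ over $[0,R]$ and $[R,2R]$. Both are at least the value at $R$, so $\mathcal K_\alpha\ge1$. Theorem \ref{T1} and \eqref{herm} give the following.

\begin{cor}
Suppose that {\bf AI--AII} hold, $d=1$ and $r(t)=1-|t|^\alpha+b|t|^\beta+o(|t|^\beta)$ with $b\neq0$ and $\beta>\alpha$. Then the ratio of the two sides of \eqref{pick} equals
$$1-\frac{(1-\alpha)(2-\alpha)}{\alpha^2}\,u^{-2}+\frac{\mathcal K_\alpha}{T\cH_\alpha}\,u^{-2/\alpha}-b\,\frac{\cH'_{\alpha,\beta}}{\cH_\alpha}\,u^{2-2\beta/\alpha}+o\bigl(u^{-2}+u^{-2/\alpha}+u^{2-2\beta/\alpha}\bigr).$$
\end{cor}

For $r(t)=e^{-|t|^\alpha}$ we have $\beta=2\alpha$ and $b=1/2$. The relative error in \eqref{pick} is therefore of exact order $u^{-2}$ if $\alpha<1$, and $u^{-2/\alpha}$ if $\alpha>1$. For $X(t)=B_H(t+1)-B_H(t)$ with $H>1/2$ we have $\beta=2$ and $b=H(2H-1)$, and the exact order is $u^{2-2/H}$.

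\subsection{Accuracy of the ruin asymptotics}
\begin{cor}
As $u\to\infty$,
$$\frac{\psi_0(u)}{\mathcal A(u)}-1\sim\begin{cases}
-\dfrac{(1-2H)^2(6-7H)}{12H^2(1-H)}\;m^{-2},&H<1/2,\\[3mm]
-H(2H-1)\dfrac{\cH'_{2H,2}}{\cH_{2H}}\Bigl(\dfrac{m^2}2\Bigr)^{1-1/H},&H>1/2.
\end{cases}$$
Moreover, for $\gamma\in(0,1)$ we have $\psi_\gamma(u)/\psi_0(u)=\mathcal P_\gamma+O(m^{-2}+m^{2-2/H})$.
\end{cor}

The last claim follows from Theorem \ref{T3}. For the first, put $\tau=H(1-H)$, $\nu=1/H$ and $q(y)=(1-H)e^{-Hy}+He^{(1-H)y}$. The integral in $I(u)$ equals $\int_\R\Psi_\nu(mq(y))\,dy$. The derivatives of $q^2/2$ at $0$ of orders $1,2,3,4$ are $0,\tau,\tau(1-2H),\tau$. By \eqref{herm} and Laplace's method,
$$\frac{I(u)}{\mathcal A(u)}=1+\Bigl(\frac{\nu-1}2-\frac1{8\tau}+\frac{5(1-2H)^2}{24\tau}-\frac{(\nu-1)(\nu-2)}2\Bigr)m^{-2}+O(m^{-4}).$$
The bracket simplifies to the constant stated for $H<1/2$. It remains to apply Theorem \ref{T4}, noting that $2/H-2>2$ exactly when $H<1/2$.

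\section{Proofs}
Below $C,C_k$ and $\eta$ are positive constants whose values may differ between occurrences, and smooth means $C^\infty$. All measures $\mu$ are signed and finitely supported. We write $h(\mu)=\int h\,d\mu$ and $K(\mu,\mu')=\iint K\,d\mu\,d\mu'$. Besides the Borell--TIS and Sudakov--Fernique inequalities and Dudley's bound (see \cite{AT}), we use three standard facts.

First, $\cH_\omega(T)$ depends only on $\omega$ and is non-decreasing in $\omega$, cf.\ \cite{KSH,Deb}. Indeed, on a finite set replace $\max_ie^{x_i}$ by $\Phi(x)=(\sum_ie^{px_i})^{1/p}$, $p>1$. Since $\sum_j\partial_{ij}\Phi=\partial_i\Phi$, the derivative of the expectation along a linear interpolation of covariances is $-\frac12\sum_{i\ne j}\dot\omega_{ij}\E\,\partial_{ij}\Phi$, and $\partial_{ij}\Phi\le0$ for $i\ne j$.

Second, let $Y$ be a centered Gaussian field on a compact subset of a Euclidean space with $\Var(Y(s)-Y(t))\le C|s-t|^\alpha$. Piterbarg's inequality, in the uniform form of \cite[Lemma 5.1]{DHL}, gives for all $u\ge1$ and $\theta\in[0,1/2]$
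\begin{equation}\label{pit}
\pk{\exists t:\ \Var Y(t)\le1-\theta,\ Y(t)>u}\le Cu^C\phi(u)e^{-\theta u^2/2}.
\end{equation}
If $\Var Y\le1$, then \eqref{pit} applied to $(Y(s)+Y(t))/2$ yields
\begin{equation}\label{two}
\pk{\exists s,t:\ \Var(Y(s)-Y(t))\ge\theta,\ Y(s)>u,\ Y(t)>u}\le Cu^C\phi(u)e^{-\theta u^2/8}.
\end{equation}

Third, for $\mu$ of total mass zero, $\Var B_H(\mu)$ is a constant multiple of $\int|\hat\mu(\xi)|^2|\xi|^{-d-\alpha}d\xi$. Hence, if $\chi$ is a fixed smooth function with compact support and the functions $\chi_j=\chi((\cdot-t_j)/\ell)$ have disjoint supports, then
\begin{equation}\label{bump}
\ell^\alpha\sum_j\chi_j(\mu)^2\le C\Var B_H(\mu).
\end{equation}
To see this, rescale to $\ell=1$ and put $g=\sum_ja_j\chi_j$. Then $\int|\hat g|^2|\xi|^{d+\alpha}d\xi\le C\|g\|^2_{W^{d+1,2}}\le C\sum_ja_j^2$. By Cauchy--Schwarz, $g(\mu)^2\le C\Var B_H(\mu)\sum_ja_j^2$, and we take $a_j=\chi_j(\mu)$.

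\subsection{Smoothness in the covariance and its consequences}
Let $E_1,\dots,E_q\subset\R^d$ be compact boxes containing the origin and let $E=E_1\times\dots\times E_q$. Our reference field is
$$Z_0(t)=\zeta+\sum_{i=1}^q\kappa_iB_H^{(i)}(t_i),\qquad t=(t_1,\dots,t_q)\in E,$$
where $\kappa_i>0$, and the standard normal variable $\zeta$ and the fBm's $B_H^{(i)}$ are independent. We need $q=2$ for the $\gamma$-reflected process and $q=1$ otherwise.

Let $\Sigma_0$ be the covariance of $Z_0$ and put $\|\mu\|^2=\Sigma_0(\mu,\mu)$. Let $\HH$ and $\KK$ be the Banach spaces of functions on $E$ and kernels on $E\times E$ for which
$$\|h\|=\sup_{\|\mu\|\le1}|h(\mu)|<\infty,\qquad\|K\|=\sup_{\|\mu\|,\|\mu'\|\le1}|K(\mu,\mu')|<\infty.$$
Thus $\HH$ is the Cameron--Martin space of $Z_0$ and $\|K\|$ is an operator norm. Clearly $1\in\HH$, $\|h\otimes h'\|=\|h\|\|h'\|$ and $\|K(\cdot,0)\|\le\|K\|$. If $K$ is symmetric and $\|K\|\le1/2$, then $\Sigma_0+K$ is the covariance of a continuous centered Gaussian field $Z_K$. Define
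$$F(K,h)=\pk{\sup_{t\in E}\,(Z_K(t)+h(t))>0}.$$
The next two results are proved in the Appendix.

\begin{prop}\label{smooth}
Let $z\mapsto(K(z),h(z))$ be a smooth map from an open subset of $\R^p$ to $\KK\times\HH$, with $K(z)$ symmetric and $\|K(z)\|\le1/2$. Then $F(z)=F(K(z),h(z))$ is smooth, and each of its partial derivatives of order at most $k$ is bounded in modulus by
$$C_k\,\Theta_k(z)^{C_k}F(z)^{1/4},\qquad\Theta_k(z)=1+\max_{|j|\le k}\bigl(\|\partial^jK(z)\|+\|\partial^jh(z)\|\bigr).$$
The constant $C_k$ depends only on $k$ and the reference field.
\end{prop}

\begin{lem}\label{kern}
Let $\beta_1,\dots,\beta_n\ge\alpha$, let $1\le i,j\le q$, and let $A$ be a smooth function. Then the kernel
$$(s,t)\mapsto A\bigl(z,s_i,t_j,|s_i-t_j|^{\beta_1},\dots,|s_i-t_j|^{\beta_n}\bigr)$$
belongs to $\KK$ and is a smooth $\KK$-valued function of $z$.
\end{lem}

We call a family $(G_L)_{L\ge1}$ of smooth functions on a fixed neighbourhood of $0\in\R^p$ \emph{admissible} if
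$$\|G_L\|_{C^k}\le C_ke^{CL^2}\quad\text{for all }k\text{ and }L,\quad\text{with }C\text{ independent of }k.$$

The following exact formula replaces the Pickands lemma. A \emph{datum} is an element $\dd=(\varrho,f,g,K)$ of $\R\times\HH\times\HH\times\KK$ with $K$ symmetric, $K(\cdot,0)=0$ and $f(0)=0$. For real $\ve,w$ and $L\ge1$ put
$$v=1+\ve^2(1+\varrho),\qquad\bar f=f+\ve(g-1),\qquad h_w=w\Bigl(1+\frac{\ve\bar f}v\Bigr)+\frac Lv\bigl(g-1-\ve(1+\varrho)f\bigr),$$
\begin{equation}\label{GL}
G_L(\ve;\dd)=\frac1{\sqrt v}\int_\R\exp\Bigl(\frac{L^2(1+\varrho)-2Lw-\ve^2w^2}{2v}\Bigr)F\Bigl(K-\frac{\bar f\otimes\bar f}v,\,h_w\Bigr)dw .
\end{equation}
Note that $G_L(\ve;\dd)$ does not change when $(\ve,f)$ is replaced by $(-\ve,-f)$.

\begin{lem}\label{local}
Let the datum $\dd=\dd(z,x)$ be smooth in $(z,x)$, where $x$ ranges over a compact set, and suppose that $f=0$ and $K=0$ at $z=0$. For $(\ve,z)$ in a small neighbourhood of the origin the following hold.\\
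i) The functions $(\ve,z)\mapsto G_L(\ve;\dd(z,x))$ form an admissible family, uniformly in $x$.\\
ii) Let $\ve>0$ and $u=L/\ve$. Suppose that a variable $X_0$ and a field $U$ on $E$ are jointly centered Gaussian, with $\Var X_0=1+\ve^2\varrho$ and $\Cov(U,X_0)=f+\ve g$, and that $U$ has covariance $\Sigma_0-1+K$. Then
$$\pk{\exists t\in E:\ X_0+\ve U(t)>u(1+\ve f(t))}=\ve\,\phi(u)\,G_L(\ve;\dd).$$
iii) If $U'$ is centered Gaussian with covariance $\Sigma_0-1+K-f\otimes f$, then
$$L\,G_L(0;\dd)=\E\sup_{t\in E}\exp\bigl(LU'(t)+L^2g(t)+L^2\varrho/2\bigr).$$
\end{lem}

\begin{proof}
i) In a small neighbourhood we have $v\in[1/2,2]$, $\|K-\bar f\otimes\bar f/v\|\le1/2$ and $\sup_E|\ve\bar f/v|\le1/2$. For $w\le0$ this gives $h_w\le w/2+CL$, so the factor $F$ in \eqref{GL} is at most $e^{CL^2-\eta w^2}$ by the Borell--TIS inequality. By Proposition \ref{smooth}, the derivatives of the integrand of order at most $k$ are bounded by $C_k(L+|w|)^{C_k}e^{CL^2}$ times $e^{-Lw/2}$ if $w\ge0$, and times $e^{2L|w|-\eta w^2/4}$ if $w\le0$. Integration in $w$ proves i).

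ii) Let $\zeta$ be an independent standard normal variable, and set $X_1=X_0-\ve\zeta$ and $Z=\zeta+U$. Then $X_0+\ve U=X_1+\ve Z$, $\Var X_1=v$ and $\Cov(Z,X_1)=\bar f$. Given $X_1=u+\ve w$, the event becomes $\{\sup_E(Z+w-uf)>0\}$. The field $Z+w-uf$ has conditional covariance $\Sigma_0+K-\bar f\otimes\bar f/v$ and conditional mean $w+(u+\ve w)\bar f/v-uf=h_w$. Integrating against the density of $X_1$ gives the formula.

iii) For $\ve=0$ the integral \eqref{GL} equals $L^{-1}e^{L^2(1+\varrho)/2}\,\E\sup_Ee^{LZ+L^2(g-1)}$, where $Z=Z_{K-f\otimes f}$. The variable $Z(0)$ is standard normal and independent of $Z-Z(0)$, which has the law of $U'$.
\end{proof}

Take $q=1$, $\kappa_1=\sqrt2$ and $E=[0,T]$, or a translate of this box that contains the origin. To an even function $\omega$ with $\omega(0)=0$ we attach the datum $\dd_\omega$ given by
$$\varrho=0,\qquad f=0,\qquad g=-\omega,\qquad(\Sigma_0-1+K)(s,t)=\omega(s)+\omega(t)-\omega(s-t).$$
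If $\omega(s-t)$ is close to $|s-t|^\alpha$ in $\KK$, then by iii)
\begin{equation}\label{HG}
\cH_{L^2\omega}(T)=L\,G_L(0;\dd_\omega).
\end{equation}
So, for fixed $T$ and near $|t|^\alpha$, the functional $\cH_\omega(T)$ is smooth along smooth families of variograms. It is also Lipschitz for the norm of $\omega(s-t)$ in $\KK$, because the bound on the first derivative is uniform over directions of norm one.

The next lemma interchanges the limits in $u$ and $L$.

\begin{lem}\label{glue}
Let $\vartheta=(\vartheta_1,\dots,\vartheta_p)\in(0,\infty)^p$ and let $(G_L)$ be admissible. Suppose that, as $u\to\infty$,
$$P(u)=G_L\bigl((L/u)^{\vartheta_1},\dots,(L/u)^{\vartheta_p}\bigr)+O(u^Ce^{-\eta L^2})$$
uniformly in $1\le L\le\log u$. For $\nu\in\langle\vartheta_1,\dots,\vartheta_p\rangle$ put $a_\nu(L)=L^\nu\sum_{j:\,j\cdot\vartheta=\nu}\partial^jG_L(0)/j!$. Then $a_\nu=\lim_{L\to\infty}a_\nu(L)$ exists, and $P(u)=\sum_{\nu<N}a_\nu u^{-\nu}+O(u^{-N})$ for every $N$.
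\end{lem}

\begin{proof}
It suffices to consider $N>0$ outside $\langle\vartheta_1,\dots,\vartheta_p\rangle$. For large $\Lambda$ put $L_\Lambda=\sqrt{\theta\log\Lambda}$, where $\theta=(C+N)/\eta$. The derivatives of $G_{L_\Lambda}$ of order $k$ are at most $C_k\Lambda^{C\theta}$, and this power of $\Lambda$ does not depend on $k$. With $N'=N+C\theta+1$, Taylor's formula of sufficiently high order therefore gives
\begin{equation}\label{tay}
P(u)=\sum_{\nu\le N'}a_\nu(L_\Lambda)u^{-\nu}+O(\Lambda^{-N}),\qquad u\in[\Lambda,4\Lambda].
\end{equation}
If $\Lambda'\in[\Lambda,2\Lambda]$, then \eqref{tay} for $\Lambda$ and for $\Lambda'$ both hold on $[2\Lambda,4\Lambda]$. The finitely many functions $y^{-\nu}$, $\nu\le N'$, are linearly independent on $[2,4]$. Substituting $u=\Lambda y$ we obtain
$$|a_\nu(L_\Lambda)-a_\nu(L_{\Lambda'})|\le C\Lambda^{\nu-N}.$$
Now sum these bounds along geometric progressions of ratio $2$. For $\nu<N$ we find that the limit $a_\nu$ exists and $a_\nu(L_\Lambda)=a_\nu+O(\Lambda^{\nu-N})$. For $N<\nu\le N'$ we find $a_\nu(L_\Lambda)=O(\Lambda^{\nu-N})$. Inserting both estimates in \eqref{tay} with $\Lambda=u$ proves the claim.
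\end{proof}

Our last auxiliary result is also proved in the Appendix.

\begin{lem}\label{pos}
Let $\beta>\alpha$ and $b\in\R$.\\
i) For small $\ell$, the kernel $\frac12-|s-t|^\alpha+b|s-t|^\beta$ is a covariance on $[0,\ell]^d$.\\
ii) With $J_\beta(T)=\partial_a\cH_{|t|^\alpha+a|t|^\beta}(T)|_{a=0}$ we have $\limsup_{R\to\infty}R^{-d}J_\beta(R\one)>0$.
\end{lem}

For $e\in\{1,2\}^d$ we write $E^e=\prod_i[-e_i/2,e_i/2]$ and $|e|=\sum_ie_i$. The function \eqref{GL} for $E=E^e$ is denoted by $G_L^e$.

\subsection{Proof of Theorem \ref{T1}}
\subsubsection{Reduction to small boxes}
Let $p_u(S)=\pk{\sup_{[0,S]}X>u}$ for $[0,S]\subset[0,T]$. Let $\pi(u,\ell)$ be the probability that $X$ exceeds $u$ at two points at distance at least $\ell$. By {\bf AI--AII} and \eqref{two},
\begin{equation}\label{pi}
\pi(u,\ell)\le Cu^C\phi(u)e^{-\eta\ell^\alpha u^2},\qquad u\ge1,\ \ell\le1.
\end{equation}
For a function $p$ of the side lengths, let $\Pi^\ell p$ be the polynomial that is affine in each variable and agrees with $p$ on $\{\ell,2\ell\}^d$. We claim that for $3\ell\le\min_iT_i$ and $\ell\le S_i\le T_i$
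\begin{equation}\label{aff}
|p_u(S)-\Pi^\ell p_u(S)|\le C\ell^{-d}\pi(u,\ell).
\end{equation}

Fix all sides but the first and write $\pi=\pi(u,\ell)$. Inclusion--exclusion for the intervals $[0,a+\ell]$ and $[a,a+\ell+a']$, together with stationarity, gives
$$|p_u(a+a'+\ell)-p_u(a+\ell)-p_u(a'+\ell)+p_u(\ell)|\le\pi .$$
Let $\Delta(a)$ be the error at $a+\ell$ of the affine interpolation with nodes $\ell$ and $2\ell$. Then $\Delta(0)=\Delta(\ell)=0$ and $|\Delta(a+a')-\Delta(a)-\Delta(a')|\le\pi$. For $a\le\ell$, the number $2\Delta(a)$ is thus within $2\pi$ of $\Delta(2a)$ or $\Delta(2a-\ell)$, whichever has its argument in $[0,\ell]$. Since $\Delta$ is bounded, this forces $\sup_{[0,\ell]}|\Delta|\le2\pi$. Hence $|\Delta(a)|\le(2+a/\ell)\pi$ for $0\le a\le T_1-\ell$. Applying this to one coordinate after another proves \eqref{aff}.

If $p$ is symmetric on $\{\ell,2\ell\}^d$, then
$$\Pi^\ell p(S)=\sum_{k=0}^dV_k(S)\nabla_k^\ell p,\qquad\nabla_k^\ell p=\ell^{-k}\sum_{e\in\{1,2\}^d}n_{k,e}\,p(\ell e),$$
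with universal integers $n_{k,e}$; in particular $n_{d,e}=(-1)^{|e|}$. Fix a small $\ell_0$. By {\bf AII}, $p_u$ is symmetric on $(0,2\ell_0]^d$. Put $P_k(u)=\nabla_k^{\ell_0}p_u$. From \eqref{pi} and \eqref{aff},
\begin{equation}\label{Pk}
p_u(T)=\sum_{k=0}^dV_k(T)P_k(u)+O\bigl(\phi(u)e^{-\eta u^2}\bigr).
\end{equation}
Using \eqref{aff} at the points $S\in\{\ell_0,2\ell_0\}^d$, we also have
\begin{equation}\label{Pl}
|P_k(u)-\nabla_k^\ell p_u|\le C\ell^{-d}\pi(u,\ell),\qquad u\in\R,\ \ell\le\ell_0 .
\end{equation}

\subsubsection{Existence of the expansion}
For independent real variables $z=(\ve,z_2,\dots,z_n)$ define
$$\omega_z(t)=\ve^{-2}\bigl[1-\cR\bigl(\ve^2|t|^\alpha,\ve^2z_2|t|^{\alpha_2},\dots,\ve^2z_n|t|^{\alpha_n}\bigr)\bigr].$$
This extends to a smooth function of $z$ and of the powers $|t|^{\alpha_j}$. It is even in $\ve$, and $\omega_0(t)=|t|^\alpha$. By Lemma \ref{kern}, the datum $\dd_{\omega_z}$ satisfies the assumptions of Lemma \ref{local}.

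Now let $1\le L\le\log u$ and choose $\ve=L/u$, $\ell=\ve^{2/\alpha}$ and $z_j=\ve^{\nu_j}$. Then $r(\ell t)=1-\ve^2\omega_z(t)$. Let $t_0$ be the centre of $[0,\ell e]$. Lemma \ref{local} ii), with $X_0=X(t_0)$ and $U(t)=(X(t_0+\ell t)-X_0)/\ve$, gives $p_u(\ell e)=\ve\phi(u)G_L^e(\ve;\dd_{\omega_z})$. By \eqref{pi} and \eqref{Pl},
$$\frac{P_k(u)}{u^{2k/\alpha-1}\phi(u)}=L^{1-2k/\alpha}\sum_en_{k,e}G_L^e(\ve;\dd_{\omega_z})+O(u^Ce^{-\eta L^2}).$$
As a function of $z$, the main term is admissible and even in $\ve$. By Lemma \ref{glue}, the left side has an expansion in the powers $u^{-\nu}$, $\nu\in\langle2,\nu_2,\dots,\nu_n\rangle$. In view of \eqref{herm} it can be rearranged as
\begin{equation}\label{Pexp}
P_k(u)\simeq\sum_\nu c_{k,\nu}\Psi_{2k/\alpha-\nu}(u).
\end{equation}
Together with \eqref{Pk} this proves \eqref{main}.

\subsubsection{The coefficients}
For $\lambda>1$ write $\widehat P(\lambda)=e^{-\lambda^2/2}\int_\R\lambda e^{\lambda u}P(u)\,du$. Then $\widehat{\Psi_\nu}(\lambda)=\lambda^\nu$. If $P(u)$ is $O(u^{\nu-1}\phi(u))$ for $u\geq1$ and $O(e^{-u})$ for $u\le1$, then $\widehat P(\lambda)=O(\lambda^\nu)$ as $\lambda\to\infty$. So by \eqref{Pexp} the function $\lambda^{-2k/\alpha}\widehat{P_k}(\lambda)$ has the asymptotic series $\sum_\nu c_{k,\nu}\lambda^{-\nu}$.

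We compute this series in a second way. The transform of $u\mapsto p_u(S)$ is
$$\E\sup_{[0,S]}e^{\lambda X-\lambda^2/2}=\cH_{\omega^\lambda}(\lambda^{2/\alpha}S),\qquad\omega^\lambda(t):=\lambda^2\bigl(1-r(\lambda^{-2/\alpha}t)\bigr).$$
By \eqref{pi}, the transform of $\pi(\cdot,\ell)$ is at most $C\lambda^Ce^{-\eta\ell^\alpha\lambda^2}$. Hence \eqref{Pl} with $\ell=(L/\lambda)^{2/\alpha}\le\ell_0$, $L\ge1$, gives
\begin{equation}\label{lap}
\lambda^{-2k/\alpha}\widehat{P_k}(\lambda)=\nabla_k^R\cH_{\omega^\lambda}+O(\lambda^Ce^{-\eta L^2}),\qquad R=L^{2/\alpha}.
\end{equation}
By \eqref{HG}, $\cH_{\omega^\lambda}(Re)=LG_L^e(0;\dd_{\omega_z})$, where now $\ve=L/\lambda$ and $z_j=\ve^{\nu_j}$. Thus Lemma \ref{glue} applies to \eqref{lap}. Since asymptotic series are unique,
\begin{equation}\label{coef}
c_{k,\nu}=\lim_{R\to\infty}\,[\lambda^{-\nu}]\,\nabla_k^R\cH_{\omega^\lambda},
\end{equation}
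where $[\lambda^{-\nu}]$ denotes the coefficient of $\lambda^{-\nu}$ in the expansion as $\lambda\to\infty$ with $R$ fixed.

In particular $c_{k,0}=\lim_R\nabla_k^R\cH_{|t|^\alpha}$. The identity
\begin{equation}\label{diag}
p(R\one)=\sum_k\tbinom dkR^k\,\nabla_k^Rp
\end{equation}
then shows that $c_{d,0}=\cH_\alpha$. This proves i).

For ii), note that on a fixed box $\omega^\lambda(s-t)$ has an expansion in powers of $\lambda$ in the space $\KK$, by Taylor's formula for $z\mapsto\omega_z$. Its coefficients can be identified pointwise, so $\omega^\lambda=|t|^\alpha-b\lambda^{-\nu_*}|t|^\beta+o(\lambda^{-\nu_*})$ in this norm. By the remark after \eqref{HG},
$$\cH_{\omega^\lambda}(Re)=\cH_{|t|^\alpha}(Re)-b\lambda^{-\nu_*}J_\beta(Re)+o(\lambda^{-\nu_*}).$$
Thus $c_{k,\nu}=0$ for $0<\nu<\nu_*$, and $-b\,\nabla_k^RJ_\beta\to c_{k,\nu_*}$ for every $k$. By \eqref{diag}, the second limit in \eqref{const} exists and
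\begin{equation}\label{Hprime}
\cH'_{\alpha,\beta}=\lim_{R\to\infty}\nabla_d^RJ_\beta=-c_{d,\nu_*}/b .
\end{equation}
Lemma \ref{pos} i) provides, for each $\beta>\alpha$, a field on a small box to which this argument applies. Lemma \ref{pos} ii) shows that the limit is positive.

\subsubsection{The exponentially small error}
Assume that $r(t)=1-|t|^\alpha$ near the origin. Then $\lambda^{-2k/\alpha}\widehat{P_k}(\lambda)=\nabla_k^{R}\cH_{|t|^\alpha}$ with $R=\ell_0\lambda^{2/\alpha}$. Taking $\ell=\ell_0/2$ in \eqref{lap} we get
$$\bigl|\nabla_k^{R}\cH_{|t|^\alpha}-\nabla_k^{R/2}\cH_{|t|^\alpha}\bigr|\le Ce^{-\eta R^\alpha}.$$
Summing over $2R,4R,\dots$ shows that $D(\lambda):=\widehat{P_k}(\lambda)-c_{k,0}\lambda^{2k/\alpha}$ is $O(e^{-\eta\lambda^2})$ for real $\lambda\to\infty$.

The function $D$ is analytic for $\operatorname{Re}\lambda>0$. By Lemma \ref{pos} i), for small $\ell_0$ the supremum $M$ of $X$ over $[0,\ell_0e]$ is distributed as the sum of an $N(0,1/2)$ variable and an independent one. Hence $|\E e^{(x+iy)M}|\le e^{-y^2/4}\E e^{xM}$, and therefore
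$$|D(x+iy)|\le C|x+iy|^Ce^{y^2/4},\qquad x\ge1.$$
Apply the two-constants theorem in the upper and lower halves of the disc $|\lambda-u|\le u/2$. For large $u$ we have $\log|D|\le-\eta u^2$ on the diameter and $\log|D|\le u^2$ on the arc. The harmonic measure of the arc seen from $u+iy$ is $O(|y|/u)$. So there is $\eta'>0$ such that $|D(u+iy)|\le e^{-\eta'u^2}$ for $|y|\le\eta'u$. Laplace inversion along $\operatorname{Re}\lambda=u$ now yields
\begin{equation}\label{flat}
P_k(u)-c_{k,0}\Psi_{2k/\alpha}(u)=\frac{e^{-u^2/2}}{2\pi}\int_\R\frac{D(u+iy)}{u+iy}\,e^{-y^2/2}dy=O\bigl(\phi(u)e^{-\eta u^2}\bigr).
\end{equation}
With \eqref{Pk} this proves iii). \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}
Without stationarity we use the following identity in place of \eqref{aff}. If $\cE\subset\R^d$ has diameter at most $\ell$, then
\begin{equation}\label{geo}
1\{\cE\ne\emptyset\}=\ell^{-d}\sum_{e\in\{1,2\}^d}(-1)^{|e|}\int_{\R^d}1\{\cE\cap(t_0+\ell E^e)\ne\emptyset\}\,dt_0 .
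\end{equation}
Indeed, let $\cE\ne\emptyset$, and for $S_i\ge\ell$ consider the set $\cE+\prod_i[-S_i/2,S_i/2]$. Each of its non-empty sections parallel to the $i$th axis has length $S_i$ plus a quantity independent of $S_i$. So its volume is affine in each $S_i$. The volume lies between $\prod_iS_i$ and $\prod_i(S_i+\ell)$, and hence the coefficient of $\prod_iS_i$ is $1$. This is \eqref{geo}.

Let $1\le L\le\log u$, $\ve=L/u$, $\ell=\ve^{2/\alpha}$ and $\cE=\{t:X(t)>u\}$. By {\bf BII}, $\Var(X(s)-X(t))\sim2|s-t|^\alpha$ as $s,t\to0$. We use \eqref{pit} and \eqref{two} near the origin and the Borell--TIS inequality elsewhere. They show that, outside an event of probability $O(u^C\phi(u)e^{-\eta L^2})$, the set $\cE$ lies in $\{|t|\le\ve/2\}$ and has diameter at most $\ell$. Since $\ell=o(\ve)$ and $\ell^{-d}\le u^C$, taking expectations in \eqref{geo} gives
\begin{equation}\label{rice}
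\pk{\sup_{\mathcal D}X>u}=\frac{\ve^d}{\ell^d}\sum_e(-1)^{|e|}\int_{|x|\le1}\pk{\sup_{\ve x+\ell E^e}X>u}dx+O\bigl(u^C\phi(u)e^{-\eta L^2}\bigr).
\end{equation}

We may assume that $\cR$ is symmetric in $(s,t)$. By {\bf BI}, its gradient in $(s,t)$ then vanishes at the origin. For independent variables $z=(\ve,\delta,z_2,\dots,z_n)$ put
$$\Gamma(s,t)=\ve^{-2}\bigl[\cR\bigl(\ve(x+\delta s),\ve(x+\delta t),\ve^2|s-t|^\alpha,\ve^2z_2|s-t|^{\alpha_2},\dots,\ve^2z_n|s-t|^{\alpha_n}\bigr)-1\bigr].$$
The bracket vanishes to second order at $\ve=0$. So, by Lemma \ref{kern}, $\Gamma$ is a smooth $\KK$-valued function of $(z,x)$. At $z=0$ it equals $-x^\top\Xi x-|s-t|^\alpha$. With $q=1$ and $\kappa_1=\sqrt2$, Lemma \ref{local} therefore applies to the datum
$$\varrho=\Gamma(0,0),\quad f=0,\quad g=\Gamma(\cdot,0)-\varrho,\quad(\Sigma_0-1+K)(s,t)=\Gamma(s,t)-g(s)-g(t)-\varrho .$$

For $\delta=\ve^{2/\alpha-1}$ and $z_j=\ve^{\nu_j}$, the field $X(\ve x+\ell\,\cdot)$ has covariance $1+\ve^2\Gamma$. Hence the main term of \eqref{rice} equals $u^{2d/\alpha-d-1}\phi(u)\bar G_L(z)$, with the admissible family
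$$\bar G_L(z)=L^{d+1-2d/\alpha}\sum_e(-1)^{|e|}\int_{|x|\le1}G_L^e(\ve;\dd(z,x))\,dx .$$
The kernel $\Gamma$ is invariant under $(\ve,\delta,x)\mapsto(-\ve,-\delta,-x)$. Changing the sign of $\delta$ alone amounts to reflecting the symmetric box $E^e$. So $\bar G_L$ is even in $\ve$ and in $\delta$, and Lemma \ref{glue} gives the expansion with the stated exponents. Finally, by Lemma \ref{local} iii), with $R=L^{2/\alpha}$,
$$\bar G_L(0)=\nabla_d^R\cH_{|t|^\alpha}\cdot L^d\int_{|x|\le1}e^{-L^2x^\top\Xi x/2}dx\ \to\ (2\pi)^{d/2}(\det\Xi)^{-1/2}\cH_\alpha,\quad L\to\infty.$$
This identifies $a_0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}
We write the proof for $\gamma>0$. For $\gamma=0$ the variable $s$ is omitted throughout. Measuring time in units of $uH/(c(1-H))$ and using self-similarity, we have
$$\psi_\gamma(u)=\pk{\sup_{0\le s\le t}Y(s,t)>m},\qquad Y(s,t)=\frac{B_H(t)-\gamma B_H(s)}{1-H+H(t-\gamma s)} .$$
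The field $Y$ is a.s.\ bounded. By \cite{HJP} and \cite[Lemma 4.1]{DHL} its variance has a unique maximum at $(0,1)$, and
$$\Var Y(s,t)\le1-\eta\min\bigl(1,s^{2H}+(t-1)^2\bigr).$$

Let $1\le L\le\log m$, $\ve=L/m$ and $\ell=\ve^{1/H}$. For two points near $(0,1)$ with $|t-t'|\ge\ell$, inequality \eqref{bump} with a single bump at $t$ gives $\Var(Y(s,t)-Y(s',t'))\ge\eta\ve^2$. Now use \eqref{pit}, \eqref{two} and the Borell--TIS inequality. Outside an event of probability $O(m^C\phi(m)e^{-\eta L^2})$, the set $\{Y>m\}$ lies in $\{s\le\ell,\ |t-1|\le\ve/2\}$ and its projection on the $t$-axis has diameter at most $\ell$. We apply \eqref{geo} to this projection. For any fixed $x_0\ge1$, and with $t_0=1+\ve x$, we obtain
\begin{equation}\label{rice2}
\psi_\gamma(u)=\frac\ve\ell\sum_{e=1,2}(-1)^e\int_{-x_0}^{x_0}\pk{\sup_{s\in[0,1],\,t\in E^e}Y(\ell s,t_0+\ell t)>m}dx+O\bigl(m^C\phi(m)e^{-\eta L^2}\bigr).
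\end{equation}

Put $D_0=1+H\ve x$ and $\delta=\ell/\ve=\ve^{1/H-1}$. The event in \eqref{rice2} has the form considered in Lemma \ref{local} ii), at level $m$, with
$$X_0=\frac{B_H(t_0)}{D_0},\qquad U(s,t)=\frac{B_H(t_0+\ell t)-B_H(t_0)-\gamma B_H(\ell s)}{\ve D_0},\qquad f(s,t)=\frac{H\delta(t-\gamma s)}{D_0}.$$
Here $q=2$, $E=[0,1]\times E^e$, $\kappa_1=\gamma$ and $\kappa_2=1$, and $G_L^e$ now refers to this reference field. Let $\Upsilon(y)=y^{2H}/2$ and
$$\Upsilon_2(a)=\int_0^1(1-\theta)\Upsilon''(t_0+\theta a)\,d\theta,\qquad\chi(s,t)=\int_0^t\!\!\int_0^s\Upsilon''\bigl(t_0+\ve\delta(y-y')\bigr)\,dy'dy .$$
The covariance formula for fBm and the relations $\ell^{2H}=\ve^2$, $\ell=\ve\delta$ give the rest of the datum:
\begin{align*}
\varrho&=\ve^{-2}\bigl(t_0^{2H}D_0^{-2}-1\bigr),\\
D_0^2\,g(s,t)&=-\frac{|t|^{2H}+\gamma s^{2H}}2+H\delta(t-\gamma s)\frac{t_0^{2H-1}-D_0}\ve+\delta^2\bigl(t^2\Upsilon_2(\ve\delta t)+\gamma s^2\Upsilon_2(-\ve\delta s)\bigr),\\
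K&=(D_0^{-2}-1)(\Sigma_0-1)-\gamma\delta^2D_0^{-2}\bigl(\chi(s,t')+\chi(s',t)\bigr),
\end{align*}
where $K$ is evaluated at $((s,t),(s',t'))$.

We now regard $z=(\ve,\delta)$ as independent real variables. The quotients by $\ve^2$ and $\ve$ extend smoothly to $\ve=0$, where they equal $-H(1-H)x^2$ and $-(1-H)x$. By Lemma \ref{kern} the datum is smooth in $(z,x)$, and $f$ and $K$ vanish at $z=0$. Thus \eqref{rice2} and Lemma \ref{local} give
\begin{equation}\label{psiG}
\frac{\psi_\gamma(u)}{m^{1/H-2}\phi(m)}=\bar G_L\bigl(\ve,\ve^{1/H-1}\bigr)+O(m^Ce^{-\eta L^2}),\qquad\ve=L/m,
\end{equation}
with the admissible family
$$\bar G_L(\ve,\delta)=L^{2-1/H}\sum_{e=1,2}(-1)^e\int_{-x_0}^{x_0}G_L^e(\ve;\dd(\ve,\delta,x))\,dx .$$

The map $(\ve,\delta,x)\mapsto(-\ve,-\delta,-x)$ preserves $\varrho,g,K$ and changes the sign of $f$. Hence $\bar G_L(-\ve,-\delta)=\bar G_L(\ve,\delta)$, and the Taylor series of $\bar G_L$ contains only monomials $\ve^j\delta^k$ with $j+k$ even. If $\gamma=0$, changing the sign of $\delta$ amounts to the reflection $t\mapsto-t$, so $k$ is even as well. Lemma \ref{glue}, in the variable $m$, gives the expansion. Its leading term is determined by the known relation $\psi_\gamma(u)\sim\mathcal P_\gamma\mathcal A(u)$. \hfill$\Box$

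\subsection{Proof of Theorem \ref{T4}}
We keep the notation of the previous proof, with $\gamma=0$, and compute $\bar G_L$ on the two coordinate axes.

\underline{\it The axis $\delta=0$}. Here $f=0$, and the datum is that of a process $X_0+\ve U(t)$ with covariance $D_0^{-2}(t_0^{2H}-\ve^2|t-t'|^{2H}/2)$. This is the process $t_0^HD_0^{-1}X^\circ(\ell't)$, where $\ell'=2^{-1/(2H)}\ell/t_0$ and $X^\circ$ has covariance $1-|t-t'|^{2H}$ on a small interval, see Lemma \ref{pos} i). Put $m'=m(1-H+Ht_0)t_0^{-H}\ge m$. Applying Lemma \ref{local} ii), and then \eqref{Pl} and \eqref{flat} to $X^\circ$, we get
$$\frac{\ve\phi(m)}\ell\sum_{e=1,2}(-1)^eG_L^e(\ve;\dd(\ve,0,x))=\frac{2^{-1/(2H)}}{t_0}\,\cH_{2H}\Psi_{1/H}(m')+O\bigl(m^C\phi(m)e^{-\eta L^2}\bigr).$$
The integral of the main term over $t_0\in(0,\infty)$ is $I(u)$, and the range $|t_0-1|>x_0\ve$ contributes $O(m^C\phi(m)e^{-\eta L^2})$ to it. Subtracting from \eqref{psiG},
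$$\frac{\psi_0(u)-I(u)}{m^{1/H-2}\phi(m)}=\bar G_L\bigl(\ve,\ve^{1/H-1}\bigr)-\bar G_L(\ve,0)+O(m^Ce^{-\eta L^2}).$$
Every monomial in the Taylor series of $\bar G_L(\ve,\delta)-\bar G_L(\ve,0)$ is divisible by $\delta^2$. By Lemma \ref{glue} the left side equals $(a_*+o(1))m^{2-2/H}$, where
$$a_*=\lim_{L\to\infty}\tfrac12L^{2/H-2}\,\partial_\delta^2\bar G_L(0,0).$$

\underline{\it The axis $\ve=0$}. Let $\tau=H(1-H)$. Now $K=0$, $\varrho=-\tau x^2$, $f=H\delta t$ and
$$g=-\tfrac12|t|^{2H}-\tau\delta xt+\tfrac12H(2H-1)\delta^2t^2 .$$
The process $U'$ of Lemma \ref{local} iii) has variogram $|t|^{2H}-H^2\delta^2t^2$, and
$$L\,G_L^e(0;\dd)=\E\sup_{t\in E^e}\exp\Bigl(LU'(t)-\frac{L^2}2\Var U'(t)-\frac{\tau L^2}2(x+\delta t)^2\Bigr).$$
Integrate this over $x\in\R$ and substitute $x=-y/(L\sqrt\tau)$. The variable $y$ acts as an independent standard normal variable, and $U'(t)$ is replaced by $U'(t)+\sqrt\tau\,\delta ty$. Since $\tau-H^2=H(1-2H)$, rescaling time by $R=(L^2/2)^{1/(2H)}$ gives
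\begin{equation}\label{intR}
\int_\R G_L^e(0;\dd)\,dx=\frac{\sqrt{2\pi/\tau}}{L^2}\,\cH_{|t|^{2H}+at^2}(Re),\qquad a=H(1-2H)R^{2H-2}\delta^2 .
\end{equation}

The range $|x|>x_0$ does not affect $a_*$. Indeed, $\|g\|\le C(1+|\delta x|)$. So the proof of Lemma \ref{local} i) bounds the derivatives of $G_L^e(0;\dd)$ in $\delta$ of order at most two by
$$C(1+|x|)^C\exp\bigl(CL^2(1+\delta^2x^2)-\tau L^2x^2/2\bigr),$$
with $C$ independent of $x$. Hence \eqref{intR} may be differentiated under the integral sign near $\delta=0$, and the range $|x|>x_0$ contributes $O(e^{-L^2})$ if $x_0$ is chosen large enough.

Using $L^{-1/H}=2^{-1/(2H)}R^{-1}$, $L^{2/H-2}R^{2H-2}=2^{1/H-1}$ and \eqref{Hprime}, we conclude that
$$a_*=2^{-\frac1{2H}}\sqrt{2\pi/\tau}\;H(1-2H)\,2^{1/H-1}\,\cH'_{2H,2}.$$
Since $I(u)\sim\psi_0(u)\sim\mathcal A(u)$, the theorem follows. \hfill$\Box$

\section{Appendix}
We first show that the supremum can be found from few values of the field. From this we deduce Proposition \ref{smooth}, and then we prove Lemmas \ref{kern} and \ref{pos}.

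\subsection{Adaptive approximation of the supremum}
\begin{lem}\label{search}
There is a constant $C$, depending only on the reference field, with the following property. For each $n\ge1$ there is a Borel rule that assigns to a function $Y$ on $E$ a non-empty set $S_n(Y)\subset E$, such that:\\
i) $|S_n(Y)|\le Cn^C$, and $S_n(Y)$ is contained in a fixed set $\mathcal G_n$ with $|\mathcal G_n|\le e^{Cn}$;\\
ii) if $Y'=Y$ on $S_n(Y)$, then $S_n(Y')=S_n(Y)$;\\
iii) if $Y=Z_K+h$ with $\|K\|\le1/2$ and $n\ge C(1+\|h\|)$, then
$$\pk{\sup_EY-\max_{S_n(Y)}Y>qn2^{-nH}}\le Ce^{-n/2}.$$
\end{lem}

\begin{proof}
Let $Y_i(t_i)=Y(0,\dots,t_i,\dots,0)-Y(0)$. If $Y=Z_K+h$, then $Y(t)=Y(0)+\sum_iY_i(t_i)$ a.s., because the measure that expresses this relation has norm zero. We treat each $Y_i$ separately, add the origin to the set of points examined, and let $S_n$ be the product of these $q$ sets. So from now on $Y$ is a field on a single box, with
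\begin{equation}\label{ell}
\tfrac12\kappa^2\Var B_H(\mu)\le\Var Y(\mu)\le\tfrac32\kappa^2\Var B_H(\mu),\qquad|\E Y(s)-\E Y(t)|\le\kappa\|h\||s-t|^H,
\end{equation}
where $\mu$ is any measure of total mass zero.

\underline{\it The rule}. Halving all sides $j$ times divides the box into $2^{jd}$ cells of generation $j$. We examine the centre of the box first. Among the cells examined in generation $j$, we retain those whose value at the centre is within $n2^{-jH}$ of the largest such value. The centres of their children are examined in generation $j+1$. We stop after generation $n$, or as soon as more than $n^{2+2d/H}$ cells are retained in one generation. Properties i) and ii) are clear.

Let $\Omega$ be the event that, for all $j\le n$, the oscillation of $Y$ on each cell of generation $j$ is at most $n2^{-jH}$. By \eqref{ell} and the Sudakov--Fernique and Borell--TIS inequalities, $\pk{\Omega^c}\le2^{(n+1)d}e^{-\eta n^2}$ when $n\ge C(1+\|h\|)$. On $\Omega$, a cell containing a maximizer of $Y$ is retained in each generation that is reached. Therefore, on $\Omega$, the error is at most $n2^{-nH}$ unless the rule stops early. Moreover, on $\Omega$ at most $N_j$ cells are retained in generation $j$, where $N_j$ counts the centres of generation $j$ at which $Y$ is within $2n2^{-jH}$ of its maximum over all $2^{jd}$ centres. It thus suffices to show that
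\begin{equation}\label{Nj}
\pk{N_j>Cn^{1+2d/H}}\le Ce^{-n},\qquad j\le n.
\end{equation}

\underline{\it Independent variables}. Consider at most $2^{nd}$ independent normal variables with variance one and arbitrary means $m_l$. We claim that, for large $n$, with probability at least $1-2e^{-n}$ at most $16n$ of them are within $1/n$ of the largest.

We may assume that there are more than $n$ variables. Choose $y$ with $\sum_l\Psi(y-m_l)=n$. The largest variable is below $y$ with probability at most $e^{-n}$. Since $\phi/\Psi\le n+1$ on $(-\infty,n]$, we have $\Psi(x-1/n)\le e^2\Psi(x)+\Psi(n-1)$ for all $x$. So the number of variables above $y-1/n$ has mean at most $e^2n+2^{nd}\Psi(n-1)\le8n$. It is a sum of independent indicators, and by Chernoff's bound it exceeds $16n$ with probability at most $e^{8(e-1)n-16n}\le e^{-n}$. The claim follows.

\underline{\it Proof of \eqref{Nj}}. For $i\le j$, split the cells of generation $i$ into $2^d$ classes according to the parities of their coordinates. For the cells $Q$ of one class choose smooth functions $\chi_Q$ with disjoint supports and $\chi_Q=1$ on $Q$, obtained from a fixed function by translation and dilation. By \eqref{bump} and \eqref{ell} there is $\eta_0>0$, independent of $i$, such that
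$$\eta_0^2\,2^{-2iH}\sum_Q\chi_Q(\mu)^2\le\Var Y(\mu)$$
for all $\mu$ of total mass zero. Consequently, on the centres of generation $j$, the increments of $Y$ have the same law as those of
$$Y'+\eta_02^{-iH}\sum_Q\xi_Q\chi_Q,$$
where $Y'$ is Gaussian and the $\xi_Q$ are standard normal, all independent. Given $Y'$, the maxima of this field over the centres in the different cells $Q$ are independent normal variables with standard deviation $\eta_02^{-iH}$.

Let $p\geq0$ be the least integer with $2n2^{-pH}\le\eta_0/n$, so that $2^p\le Cn^{2/H}$. If $j\le p$, then $N_j\le2^{pd}$. Otherwise take $i=j-p$. The tolerance $2n2^{-jH}$ is then at most $1/n$ standard deviations. By the claim, outside an event of probability $2^{d+1}e^{-n}$, at most $16n$ cells of each class contain a centre counted by $N_j$. Each cell contains $2^{pd}$ centres, so $N_j\le2^d\cdot16n\cdot2^{pd}$. This proves \eqref{Nj}.
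\end{proof}

\subsection{Proof of Proposition \ref{smooth}}
Write $\mathbb P_z$ for the law of $Y=Z_{K(z)}+h(z)$. Put
$$A=\{\sup\nolimits_EY>0\},\qquad A_n=\{\max\nolimits_{S_n(Y)}Y>0\}\subset A .$$
These sets of paths do not depend on $z$. Fix a point $z_0$ and let $n_0=\lceil C(2+\|h(z_0)\|)\rceil$, with $C$ from Lemma \ref{search}. Below $z$ is close to $z_0$.

The kernel $\Sigma_0+K-\frac12$ is non-negative definite. So $Y$ contains an independent $N(0,1/2)$ constant as a summand, and $\sup_EY$ has a density bounded by $1$. Lemma \ref{search} iii) then gives $\mathbb P_z(A\setminus A_n)\le Ce^{-\eta n}$ for $n\ge n_0$. Let $\Delta_{n_0}=1_{A_{n_0}}$ and $\Delta_n=1_{A_n}-1_{A_{n-1}}$ for $n>n_0$. Then $F(z)=\sum_{n\ge n_0}\E_z\Delta_n$, and
\begin{equation}\label{Dn}
\E_z\Delta_{n_0}^2\le F(z),\qquad\E_z\Delta_n^2\le\min\bigl(F(z),Ce^{-\eta n}\bigr),\quad n>n_0 .
\end{equation}

By Lemma \ref{search} ii) we can write $\Delta_n=\sum_S\Delta_{n,S}$, where
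$$\Delta_{n,S}=\Delta_n\,1\{S_{n-1}(Y)\cup S_n(Y)=S\}$$
is a Borel function of $Y|_S$. By i), the sum runs over a deterministic collection of at most $\exp(Cn^C)$ sets $S$, each with at most $Cn^C$ points.

For each such $S$ choose an orthonormal basis $\mu_1,\dots,\mu_l$, with respect to $\Sigma_0$, of the measures on $S$ modulo those of norm zero. Then $Y|_S$ is a.s.\ a fixed linear function of $y_S=(Y(\mu_1),\dots,Y(\mu_l))$. Under $\mathbb P_z$ the vector $y_S$ is normal with mean $h_S=(h(\mu_i))_i$ and covariance matrix $\mathrm{Id}+K_S$, where $K_S=(K(\mu_i,\mu_j))_{i,j}$. The linear maps $h\mapsto h_S$ and $K\mapsto K_S$ are contractions into the Euclidean norm and the operator norm. The density $p_{S,z}$ of $y_S$ satisfies
$$-2\log p_{S,z}(y)=l\log2\pi+\log\det(\mathrm{Id}+K_S)+(y-h_S)^\top(\mathrm{Id}+K_S)^{-1}(y-h_S),$$
and $\|(\mathrm{Id}+K_S)^{-1}\|\le2$. Hence, for any partial derivative $\partial$ in $z$ of order at most $k$,
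$$|\partial p_{S,z}(y)|\le C_k\Theta_k^{C_k}\bigl(1+l+|y-h_S|^2\bigr)^kp_{S,z}(y).$$

We differentiate each of the finitely many integrals $\E_z\Delta_{n,S}$ under the integral sign. Since $\sum_S|\Delta_{n,S}|=|\Delta_n|$, we obtain
$$|\partial\,\E_z\Delta_n|\le C_k\Theta_k^{C_k}\,\E_z\bigl[|\Delta_n|(n^C+M_n)^k\bigr],\qquad M_n=\max_S|y_S-h_S|^2 .$$
Each $|y_S-h_S|^2$ is stochastically dominated by $\frac32$ times a chi-square variable with at most $Cn^C$ degrees of freedom. Summing exponential moments over $S$ gives $\E_ze^{M_n/6}\le\exp(Cn^C)$, and so $\E_zM_n^{2k}\le C_kn^{C_k}$. By Cauchy--Schwarz and \eqref{Dn},
$$|\partial\,\E_z\Delta_{n_0}|\le C_k(\Theta_kn_0)^{C_k}F^{1/2},\qquad|\partial\,\E_z\Delta_n|\le C_k(\Theta_kn)^{C_k}e^{-\eta n/4}F^{1/4},\quad n>n_0 .$$
Thus every differentiated series converges uniformly near $z_0$, and $F$ is smooth. Since $n_0\le C\Theta_k(z_0)$, summing these bounds at $z=z_0$ gives the stated estimate. \hfill$\Box$

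\subsection{Proof of Lemma \ref{kern}}
For a measure $\mu$ on $\R^d$ put $\|\mu\|_*^2=\int|\hat\mu(\xi)|^2(1+|\xi|)^{-d-\alpha}d\xi$. If $\mu$ is a measure on $E$ with marginals $\mu_i$, then
$$\|\mu\|^2=\mu(E)^2+\sum_i\kappa_i^2\Var B_H\bigl(\mu_i-\mu(E)\delta_0\bigr),$$
so the spectral formula for $B_H$ gives $\|\mu_i\|_*\le C\|\mu\|$. It therefore suffices to bound the kernel $K(s,t)=A(s,t,|s-t|^{\beta_1},\dots,|s-t|^{\beta_n})$, $s,t\in\R^d$, with respect to $\|\cdot\|_*$. After multiplication by a cut-off function, $A$ has compact support in $(s,t)$.

Write $K(s,t)=k(t,s-t)$. The function $k(t,x)$ is the sum of the smooth function $A(t+x,t,0)$ and of a function $k_1$ with $|\partial_t^a\partial_x^{a'}k_1(t,x)|\le C_{a,a'}|x|^{\alpha-|a'|}$. In the Fourier transform of $k_1$ we integrate by parts $2d+2$ times in $t$. For $|\xi|\ge1$ we also split the $x$-integral smoothly at $|x|=1/|\xi|$ and integrate by parts $d+2$ times in the outer piece. This gives
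$$|\hat k(\theta,\xi)|\le C(1+|\theta|)^{-2d-2}(1+|\xi|)^{-d-\alpha}.$$
We have $1+|\xi-\theta|\le(1+|\xi|)(1+|\theta|)$. Fourier inversion and Cauchy--Schwarz in $\xi$ therefore yield
$$|K(\mu,\mu')|\le C\iint|\hat k(\theta,\xi)||\hat\mu(\xi)||\hat\mu'(\xi-\theta)|\,d\xi\,d\theta\le C\|\mu\|_*\|\mu'\|_* .$$
The constant is bounded by a multiple of a fixed $C^N$ norm of $A$ on a compact set. The map $A\mapsto K$ is thus linear and continuous, which gives the smoothness in $z$. \hfill$\Box$

\subsection{Proof of Lemma \ref{pos}}
i) Take $E=[0,1]^d$, $\kappa_1=\sqrt2$ and $\omega(t)=|t|^\alpha-b\ell^{\beta-\alpha}|t|^\beta$. By Lemma \ref{kern}, for small $\ell$ the kernel $1+\omega(s)+\omega(t)-\omega(s-t)$ dominates $\Sigma_0/2$, and $\omega$ is bounded in $\HH$. So the quadratic form of $\ell^{-\alpha}/2-\omega(s-t)$ at $\mu$ is at least
$$\tfrac12\|\mu\|^2-2\|\omega\|\,\|\mu\|\,|\mu(E)|+(\ell^{-\alpha}/2-1)\mu(E)^2 .$$
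This is non-negative for small $\ell$. Rescaling gives the claim.

ii) We compare the perturbation $|t|^\beta$ with a change of scale. Let $\mathcal J_R(\theta)=\partial_a\cH_{|t|^\alpha+a\theta}(R\one)|_{a=0}$, where $\theta$ is a linear combination of $|t|^\alpha$, $|t|^\beta$ and smooth even functions vanishing at $0$. By the remark after \eqref{HG}, $\mathcal J_R$ is well defined and linear. It preserves the pointwise order, since $\cH_\omega$ is non-decreasing in $\omega$. By self-similarity $\mathcal J_R(|t|^\alpha)=\alpha^{-1}R\,\partial_R\cH_{|t|^\alpha}(R\one)$, and hence
\begin{equation}\label{scale}
\limsup_{R\to\infty}R^{-d}\mathcal J_R(|t|^\alpha)\ge d\,\cH_\alpha/\alpha>0 .
\end{equation}

Split the spectral integral for $|t|^\alpha$ at $|\xi|=M$, and write $|t|^\alpha=\theta_0+\theta_1$ for the low and high frequency parts. The function $\theta_0$ is smooth and $\theta_0\le\min(C_M|t|^2,|t|^\alpha)$. Thus $\theta_0\le\frac12|t|^\alpha+C'_M|t|^\beta$, which gives
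\begin{equation}\label{order}
C'_M\,\mathcal J_R(|t|^\beta)\ge\tfrac12\mathcal J_R(|t|^\alpha)-\mathcal J_R(\theta_1).
\end{equation}

Let $V_0$ and $V_1$ be independent centered Gaussian fields with variograms $\theta_0$ and $\theta_1$, with $V_1$ stationary. Then
$$\cH_{\theta_0+y^2\theta_1}(R\one)=e^{-y^2\Var V_1(0)}\Phi(y),\qquad\Phi(y)=\E\sup_{[0,R]^d}e^{\sqrt2V_0-\Var V_0+\sqrt2yV_1},$$
and $\Phi$ is convex. Differentiating at $y=1$ and covering $[0,R]^d$ by unit cubes, we get
$$2\mathcal J_R(\theta_1)\le|\Phi(2)-\Phi(1)|\le\lceil R\rceil^d\,\cH_{|t|^\alpha}(\one)\;\E\sup_{[0,1]^d}\bigl|e^{2\sqrt2V_1}-e^{\sqrt2V_1}\bigr| .$$
As $M\to\infty$ the variance of $V_1$ tends to zero, while $\theta_1\le|t|^\alpha$. By Dudley's bound and the Borell--TIS inequality, the last expectation tends to zero. Choosing $M$ large, we deduce the claim from \eqref{scale} and \eqref{order}. \hfill$\Box$

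\begin{thebibliography}{99}
\bibitem{Pic} J. Pickands III, ``Upcrossing probabilities for stationary Gaussian processes,'' {\em Trans. Amer. Math. Soc.}, vol. 145, pp. 51--73, 1969.
\bibitem{Pit96} V. I. Piterbarg, {\em Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.
\bibitem{HP99} J. H\"usler and V. I. Piterbarg, ``Extremes of a certain class of Gaussian processes,'' {\em Stochastic Process. Appl.}, vol. 83, pp. 257--271, 1999.
\bibitem{HJP} E. Hashorva, L. Ji, and V. I. Piterbarg, ``On the supremum of $\gamma$-reflected processes with fractional Brownian motion as input,'' {\em Stochastic Process. Appl.}, vol. 123, pp. 4111--4127, 2013.
\bibitem{DHL} K. D\c{e}bicki, E. Hashorva, and P. Liu, ``Extremes of $\gamma$-reflected Gaussian processes with stationary increments,'' {\em ESAIM Probab. Stat.}, vol. 21, pp. 495--535, 2017. arXiv:1511.09234.
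\bibitem{ISN} P. Ievlev, T. Shashkov, and S. Novikov, ``Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels,'' arXiv:2607.16502, 2026.
\bibitem{Nov} S. Novikov, ``Extremes of Gaussian fields with a product term in the variance,'' arXiv:2605.22760, 2026.
\bibitem{TTA} J. Taylor, A. Takemura, and R. J. Adler, ``Validity of the expected Euler characteristic heuristic,'' {\em Ann. Probab.}, vol. 33, pp. 1362--1396, 2005.
\bibitem{AT} R. J. Adler and J. E. Taylor, {\em Random Fields and Geometry}. Springer, 2007.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, {\em Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{Sle} D. Slepian, ``First passage time for a particular Gaussian process,'' {\em Ann. Math. Statist.}, vol. 32, pp. 610--612, 1961.
\bibitem{DeL} D. M. DeLong, ``Crossing probabilities for a square root boundary by a Bessel process,'' {\em Comm. Statist. Theory Methods}, vol. 10, pp. 2197--2213, 1981.
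\bibitem{vZ} H. van Zanten, ``When is a linear combination of independent fBm's equivalent to a single fBm?,'' {\em Stochastic Process. Appl.}, vol. 117, pp. 57--70, 2007.
\bibitem{DHM} K. D\c{e}bicki, E. Hashorva, and Z. Michna, ``On the continuity of Pickands constants,'' {\em J. Appl. Probab.}, vol. 59, pp. 187--201, 2022.
\bibitem{BDR} K. Bisewski, K. D\c{e}bicki, and T. Rolski, ``Derivatives of sup-functionals of fractional Brownian motion evaluated at $H=1/2$,'' {\em Electron. J. Probab.}, vol. 27, 2022. arXiv:2110.08788.
\bibitem{CHH} J. M. Calvin, M. Hefter, and A. Herzwurm, ``Adaptive approximation of the minimum of Brownian motion,'' {\em J. Complexity}, vol. 39, pp. 17--37, 2017.
\bibitem{GVM} J.-B. Grill, M. Valko, and R. Munos, ``Optimistic optimization of a Brownian,'' in {\em Advances in Neural Information Processing Systems 31}, 2018.
\bibitem{WW} B. Walter and K. J. Wiese, ``Sampling first-passage times of fractional Brownian motion using adaptive bisections,'' {\em Phys. Rev. E}, vol. 101, 043312, 2020.
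\bibitem{Cam} S. Campanato, ``Propriet\`a di una famiglia di spazi funzionali,'' {\em Ann. Scuola Norm. Sup. Pisa}, vol. 18, pp. 137--160, 1964.
\bibitem{Lif} M. A. Lifshits, ``Tail probabilities of Gaussian suprema and Laplace transform,'' {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 30, pp. 163--179, 1994.
\bibitem{KSH} Z. Kabluchko, M. Schlather, and L. de Haan, ``Stationary max-stable fields associated to negative definite functions,'' {\em Ann. Probab.}, vol. 37, pp. 2042--2065, 2009.
\bibitem{Deb} K. D\c{e}bicki, ``Ruin probability for Gaussian integrated processes,'' {\em Stochastic Process. Appl.}, vol. 98, pp. 151--174, 2002.
\end{thebibliography}

\end{document}
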